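\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{Equitable partitions of graphs into induced forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the vertex set of a graph is acyclic if every part induces a forest, and equitable if any two parts differ in size by at most one. We show that every graph with maximum degree at most $2k-1$ has an equitable acyclic partition into $k$ parts. This proves the equitable vertex arboricity conjecture of Wu, Zhang and Li from 2013, which is the analogue of the Hajnal--Szemer\'edi theorem for vertex arboricity. The degree bound is sharp for every $k$, and there is no condition on the order of the graph.
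\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. A partition of $V(G)$ into $k$ possibly empty parts is \emph{equitable} if any two parts differ in size by at most one. The greedy algorithm splits every graph with $\Delta(G)\le k-1$ into $k$ independent sets. Erd\H{o}s conjectured that this can always be done equitably, and Hajnal and Szemer\'edi \cite{HS} proved it in 1970. In the complement, their theorem gives the minimum degree that forces a clique factor. Kierstead and Kostochka \cite{KK} later found a short proof, which Kierstead, Kostochka, Mydlarz and Szemer\'edi \cite{KKMS} developed into a fast algorithm.

An \emph{acyclic $k$-partition} of $G$ is a partition of $V(G)$ into $k$ possibly empty parts, each inducing a forest. The least $k$ for which one exists is the \emph{vertex arboricity} $ar(G)$, studied by Chartrand, Kronk and Wall \cite{CKW}. A vertex needs two neighbours in a forest to close a cycle, so the greedy algorithm now succeeds whenever $\Delta(G)\le 2k-1$. In this sense one forest does the work of two independent sets.

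The same principle has proved useful for tiling problems. Knierim and Su \cite{KS} showed for $h\ge4$ that, in graphs with sublinear independence number, the minimum degree threshold for $K_h$-factors drops from $1-\frac1h$ to $1-\frac2h$. Chen, Han, Wang and Yang \cite{CHWY} extended this to arbitrary tiles $H$ by replacing the colour classes of $H$ with forests, so that $ar(H)$ takes over the role of the chromatic number. Here we make this replacement in the partition of the host graph, and look for an exact result.

\subsection{Main result}

Wu, Zhang and Li predicted that, as with independent sets, equitability costs no extra parts.

\begin{conjecture}[\cite{WZL}]\label{conj:WZL}
Every graph $G$ has an equitable acyclic $k$-partition for every integer $k\ge\big\lceil\frac{\Delta(G)+1}{2}\big\rceil$.
\end{conjecture}

This is known as the \emph{equitable vertex arboricity conjecture}. For dense $n$-vertex graphs it was verified by Zhang and Wu \cite{ZW} when $\Delta(G)\ge\frac n2$, and by Zhang and Niu \cite{ZN} when $\Delta(G)\ge\frac{n-1}2$. For sparse graphs it was verified by Zhang \cite{Z} when $\Delta(G)\le3$, by Chen, Gao, Shan, Wang and Wu \cite{CGSWW} when $G$ is $5$-degenerate, and by Zhang, Niu, Li and Li \cite{ZNLL} when $G$ is $d$-degenerate with $\Delta(G)\ge 9.818d$. Esperet, Lemoine and Maffray \cite{ELM} showed that every $k\ge4$ works for planar graphs. For arbitrary graphs, the Hajnal--Szemer\'edi theorem covers $k\ge\Delta(G)+1$.

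The closest result at the conjectured degree bound is due to Czygrinow, DeBiasio, Kierstead and Molla \cite{CDKM}. They proved that a digraph with maximum total degree at most $2k-1$ has an equitable partition into $k$ parts containing no directed cycle. Applied to an orientation of $G$, this excludes only those cycles that are directed in the chosen orientation.

We prove Conjecture \ref{conj:WZL} in full.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer. Every graph $G$ with $\Delta(G)\le2k-1$ has an equitable acyclic $k$-partition.
\end{theorem}

The bound is sharp, since $K_{2k+1}$ has no acyclic $k$-partition. Taking complements gives a tiling theorem at exactly the density $1-\frac2h$ that appears in \cite{CHWY,KS}. It needs no assumption on the independence number, and instead allows each clique to miss a forest.

\begin{coro}\label{coro:tiling}
Let $h\ge3$ and let $n$ be a positive multiple of $h$. If $G$ is an $n$-vertex graph with $\delta(G)\ge\left(1-\frac2h\right)n$, then $V(G)$ can be partitioned into $h$-sets, in each of which the non-edges of $G$ form a forest. The degree bound cannot be lowered by one.
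\end{coro}

For the sake of induction we prove a statement in which some vertices have larger degree, and one of these is to be left out.

\begin{theorem}\label{thm:strong}
Let $k$ be a positive integer, $G$ be a graph and $M\subseteq V(G)$ be non-empty. Assume that $d(v)\le2k+1$ for $v\in M$ and $d(v)\le2k-1$ for $v\notin M$. If $G-y_0$ has an equitable acyclic $k$-partition for some $y_0\in V(G)$, then $G-v$ has one for some $v\in M$.
\end{theorem}

Theorem \ref{thm:main} is trivial for $k=1$, and for larger $k$ it follows from Theorem \ref{thm:strong} by the next proposition.

\begin{prop}\label{prop:reduce}
Let $k\ge2$. If Theorem \ref{thm:strong} holds for $k-1$, then Theorem \ref{thm:main} holds for $k$.
\end{prop}

The analogue of Theorem \ref{thm:main} for multigraphs, in which a double edge counts as a cycle, was conjectured in \cite{CDKM}. We do not prove that extension. Our argument uses the fact that, when a vertex is added to a forest in a simple graph, no isolated vertex of the forest lies on a new cycle.

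\subsection{Proof strategy}

Our bookkeeping resembles the way forests are accounted for in \cite{CHWY}. There, following \cite{KS}, adjacency is recorded in a reduced multigraph of multiplicity two, and independent sets and forests receive different weights. Our multigraph records whether a vertex has zero, one or at least two neighbours in a part, and inside a part we weight the isolated vertices differently from those of the non-trivial trees. The regularity and absorption arguments of \cite{CHWY} lose linear error terms, so they are not available here. In their place we use the framework of accessible parts from \cite{KK,KKMS}, which also underlies \cite{CDKM}.

Suppose that Theorem \ref{thm:strong} fails, and take an equitable acyclic partition of $G-y_0$. Roughly speaking, a part is accessible if it can make room for a new vertex through a chain of single-vertex moves that ends by removing a vertex of $M$. Let $t$ and $b$ be the numbers of accessible and inaccessible parts. We obtain a contradiction by showing that (i) $t<2b$ for every partition, and (ii) $t\ge2b$ for some partition.

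For (i) we maximise $t$ and adapt the count of solo neighbours from \cite{KK,KKMS}. For (ii), that type of count breaks down because of the following configuration.
\begin{quote}
\emph{A vertex $y$ has three neighbours in a tree, and the only vertex of the tree that $y$ can replace is a branch vertex not adjacent to $y$.}
\end{quote}
The number of such vertices $y$ is not bounded by the degree of the branch vertex. To deal with them we \emph{minimise} $t$, which allows us to repartition the accessible parts at will. We then select one part $W$ by two further extremal choices. The vertices $y$ above cause a deficit in a weighted count of the edges leaving $W$. By exchanging at most two vertices at a time, we show that each other accessible part makes up a fixed share of this deficit.

\subsection{Basic notation and organization}

For $v\in V(G)$ and $X\subseteq V(G)$, let $N_X(v)$ be the set of neighbours of $v$ in $X$, and put $d_X(v):=|N_X(v)|$ and $e(X):=e(G[X])$. We call $X$ \emph{acyclic} if $G[X]$ is a forest. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Note that if $X$ is acyclic and $d_X(v)\le1$, then $X+v$ is acyclic.

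The sizes in an equitable partition are determined by the numbers of vertices and parts. Hence a partition remains equitable when some of its parts are replaced by an equitable partition with the same numbers of vertices and parts. We use this without further mention.

Section \ref{sec:short} contains the proofs of Proposition \ref{prop:reduce} and Corollary \ref{coro:tiling}. In Section \ref{sec:main} we deduce Theorem \ref{thm:strong} from two lemmas and establish the basic properties of accessible parts. The two lemmas are proved in Section \ref{sec:max} and Section \ref{sec:min}.

\section{Proofs of Proposition \ref{prop:reduce} and Corollary \ref{coro:tiling}}\label{sec:short}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Let $\Delta(G)\le2k-1$. We use induction on $|V(G)|$, the case $|V(G)|\le k$ being trivial. Choose a vertex $y_0$ and an equitable acyclic $k$-partition of $G-y_0$, and let $U$ be a smallest part. Put $G':=G-U$, so that $|V(G')|\ge(k-1)|U|+1$, and let
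\[
M:=\{v\in V(G'): U+v\text{ is acyclic}\}.
\]
Each vertex of $G'-M$ has at least two neighbours among the non-isolated vertices of $G[U]$. Each of the latter has at most $2k-2$ neighbours in $G'$. Therefore $|V(G')\setminus M|\le(k-1)|U|$, and $M\ne\emptyset$.

In $G'$, all degrees are at most $2(k-1)+1$, and the vertices outside $M$ have degree at most $2(k-1)-1$. Moreover, $G'-y_0$ has an equitable acyclic $(k-1)$-partition. By Theorem \ref{thm:strong} for $k-1$, so does $G'-v$ for some $v\in M$. Adding the part $U+v$ gives an acyclic $k$-partition of $G$, which is equitable because $U$ was a smallest part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:tiling}]
Let $k:=n/h$. The complement of $G$ has maximum degree at most $2k-1$, and we apply Theorem \ref{thm:main} to it. For sharpness, delete from $K_n$ all edges inside a set $S$ of $2k+1$ vertices. The minimum degree becomes $\left(1-\frac2h\right)n-1$. In any partition into $k$ parts some part contains three vertices of $S$, and these span a triangle of non-edges.
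\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:main}

\subsection{Proof of the main result}

Suppose that Theorem \ref{thm:strong} is false. For the rest of the paper we fix a counterexample $(G,M,k)$ with $k$ as small as possible. In particular,
\begin{equation}\label{eq:counter}
\text{there is no $v\in M$ such that $G-v$ has an equitable acyclic $k$-partition.}
\end{equation}
By minimality and Proposition \ref{prop:reduce}, both Theorem \ref{thm:strong} and Theorem \ref{thm:main} hold for all positive integers smaller than $k$.

\begin{defn}\label{def:state}
A \emph{state} consists of a vertex $y_0$ and an equitable acyclic $k$-partition of $G-y_0$. In its \emph{reduced multigraph}, a vertex $v$ and a part $Y$ are joined by $\min\{2,d_Y(v)\}$ edges. For distinct parts $X,Y$ we write $X\to Y$ if some $x\in X$ is not joined to $Y$ by a double edge, that is, $d_Y(x)\le1$. Such a vertex $x$ is a \emph{witness} for $X\to Y$.

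A \emph{route} from $X_1$ is a sequence $X_1\to\cdots\to X_m$ of $m\ge1$ distinct parts with $X_m\cap M\ne\emptyset$. A part is \emph{accessible} if there is a route from it.
\end{defn}

Given a state, we denote the number of accessible parts by $t$ and their union by $A$, and we put $b:=k-t$ and $B:=V(G)\setminus A$. Thus $B$ consists of $y_0$ and the $b$ inaccessible parts. The following lemmas are proved in Section \ref{sec:max} and Section \ref{sec:min} respectively.

\begin{lemma}\label{lem:max}
Every state satisfies $t\le2b-1$.
\end{lemma}

\begin{lemma}\label{lem:min}
A state with the least possible value of $t$ satisfies $t\ge2b$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
The hypothesis of the theorem says that a state exists. For a state with the least value of $t$, Lemma \ref{lem:max} and Lemma \ref{lem:min} contradict each other. Hence there is no counterexample.
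\end{proof}

\subsection{Accessible parts}

Consider a route $X_1\to\cdots\to X_m$. To \emph{shift} along it, we move a witness from $X_i$ to $X_{i+1}$ for every $i<m$ and simultaneously delete a vertex of $M$ from $X_m$. Every part stays acyclic, the size of $X_1$ drops by one, and the other sizes are unchanged. If $v$ lies outside these parts and $d_{X_1}(v)\le1$, we may then add $v$ to the first part, which restores all the sizes. We call this \emph{inserting $v$ through the route}.

\begin{lemma}\label{lem:basic}
The following hold in every state.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $B\cap M=\emptyset$, and $d_W(y)\ge2$ for every $y\in B$ and every accessible part $W$. Moreover, $t,b\ge1$ and $\Delta(G[B])\le2b-1$.
\item For every $y\in B$, the graph $G[B-y]$ has an equitable acyclic $b$-partition.
\item Every accessible part $W$ satisfies $|B|>b|W|$.
\end{enumerate}
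\end{lemma}

\begin{proof}
(1) By \eqref{eq:counter} we have $y_0\notin M$. Every part meeting $M$ is accessible, so $B\cap M=\emptyset$ and $t\ge1$. Let $W$ be accessible. By definition, a vertex of an inaccessible part has at least two neighbours in $W$. So does $y_0$, since otherwise we could insert it through a route from $W$, contrary to \eqref{eq:counter}. Hence $0\le d_B(y)\le2k-1-2t=2b-1$ for all $y\in B$, and $b\ge1$.

(2) As $1\le b<k$, we may apply Theorem \ref{thm:strong} to $G[B]$, with $\{y\}$ and $b$ in place of $M$ and $k$.

(3) Let $s$ be the least size of an inaccessible part, so that $bs+1\le|B|\le b(s+1)$. It suffices to show that $|W|\le s$. Otherwise $|W|=s+1$, and all parts have size $s$ or $s+1$. Shift along a route from $W$, and replace the inaccessible parts by an equitable acyclic $b$-partition of $G[B]$, which exists by Theorem \ref{thm:main} for $b$. All the resulting parts have size $s$ or $s+1$, contrary to \eqref{eq:counter}.
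\end{proof}

The next lemma says that no accessible part is needed by the others. It is the reason for working with Theorem \ref{thm:strong} instead of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:avoid}
In every state, if $W$ and $X$ are distinct accessible parts, then some route from $X$ avoids $W$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of parts other than $W$ from which there is no route avoiding $W$. It contains all the inaccessible parts, and none of its members meets $M$. Suppose that $X\in\mathcal C$. Put $k':=|\mathcal C|$, so that $1\le k'<k$. Let $G'$ be the subgraph induced by $y_0$ and the members of $\mathcal C$, and let $M':=\{v\in V(G'):d_W(v)\le1\}$. A route from $X$ passes through $W$, and the part immediately before $W$ belongs to $\mathcal C$. Hence $M'\ne\emptyset$.

By the definition of $\mathcal C$ and Lemma \ref{lem:basic}(1), each vertex of $G'$ lies outside $M$ and has at least two neighbours in each of the $k-k'-1$ parts outside $\mathcal C\cup\{W\}$. Therefore all degrees in $G'$ are at most $2k'+1$, and those outside $M'$ are at most $2k'-1$. By Theorem \ref{thm:strong} for $k'$, there is $v\in M'$ such that $G'-v$ has an equitable acyclic $k'$-partition. Replace $\mathcal C$ by this partition.

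A route from $W$ in the original state never returns to $W$, so it contains no member of $\mathcal C$. Inserting $v$ through such a route contradicts \eqref{eq:counter}.
\end{proof}

For an accessible part $W$, we say that $y\in B$ \emph{can replace} $z\in W$ if $W-z+y$ is acyclic.

\begin{lemma}[Replacement lemma]\label{lem:replace}
In any state, let $W$ be an accessible part and $y\in B$. If $y$ can replace $z\in W$, then $z\notin M$ and $d_X(z)\ge2$ for every accessible part $X\ne W$. Moreover, $W+y$ is not acyclic.
\end{lemma}

\begin{proof}
Replace $W$ by $W-z+y$, and replace the inaccessible parts by the partition of $B-y$ from Lemma \ref{lem:basic}(2). This gives an equitable acyclic $k$-partition of $G-z$, so $z\notin M$. If $d_X(z)\le1$ for an accessible part $X\ne W$, then by Lemma \ref{lem:avoid} we can insert $z$ through a route from $X$ avoiding $W$, contrary to \eqref{eq:counter}.

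As $W$ is accessible, it contains a vertex that lies in $M$ or has at most one neighbour in another accessible part. We have just seen that $y$ cannot replace this vertex, so $W+y$ is not acyclic.
\end{proof}

\section{Many accessible parts}\label{sec:max}

In this section we prove Lemma \ref{lem:max}, following the solo-neighbour argument of \cite{KK,KKMS}.

\begin{proof}[Proof of Lemma \ref{lem:max}]
Since $t+b=k$, it suffices to consider a state with the largest value of $t$. Suppose that $t\ge2b$. For a vertex $z$ in an accessible part $W$, let
\[
S_z:=\{y\in N_B(z):d_W(y)=2\}.
\]
Every $y\in S_z$ can replace $z$.

We claim that $S_z$ is a clique. Suppose that $y_1,y_2\in S_z$ are distinct and non-adjacent. Form a new state, which omits $z$, by replacing $W$ with $W':=W-z+y_1$ and partitioning $B-y_1$ as in Lemma \ref{lem:basic}(2). By Lemma \ref{lem:avoid}, the other $t-1$ accessible parts remain accessible. By Lemma \ref{lem:replace}, the vertex $z$ is neither in $M$ nor a witness for the first step of a route from $W$, so $W'$ is accessible. Finally $d_{W'}(y_2)=1$, so the part containing $y_2$ is accessible too. This contradicts the maximality of $t$ and proves the claim.

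Fix $y\in B$ and write $d:=d_B(y)$, so that $d+1\le2b$. The vertex $y$ has at least two neighbours in each accessible part, and $d_A(y)\le2t+2b-1-d$. Hence $d_W(y)=2$ for at least
\[
3t-d_A(y)\ge t-2b+d+1
\]
accessible parts $W$. Each of these contains two vertices $z$ with $y\in S_z$, and $|S_z|\le d+1$ by the claim. It follows that
\[
\sum_{z\in A:\,y\in S_z}\frac1{|S_z|}\ge\frac{2(t-2b+d+1)}{d+1}\ge2+\frac{2(t-2b)}{2b}=\frac tb.
\]
Summing over $y\in B$ gives $|A|\ge t|B|/b$, contrary to Lemma \ref{lem:basic}(3).
\end{proof}

\section{Few accessible parts}\label{sec:min}

In this section we prove Lemma \ref{lem:min}. Fix a state with the least value of $t$, and suppose throughout that
\begin{equation}\label{eq:small}
t\le2b-1.
\end{equation}
Our aim is to find an accessible part $W$, in a state with the same sets $A$ and $B$, such that $|B|\le b|W|$.

\subsection{Settled parts}\label{sec:settled}

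We first show that $A$ may be repartitioned freely.

\begin{lemma}\label{lem:free}
Replace the accessible parts by any equitable acyclic $t$-partition $\mathcal P$ of $G[A]$. Then the accessible parts of the resulting state are exactly the members of $\mathcal P$.
\end{lemma}

\begin{proof}
Suppose that, in the new state, there is a route from a part contained in $B$. As $B\cap M=\emptyset$, the route ends in $\mathcal P$. Its last part contained in $B$ has a witness $y$, and the rest of the route lies in $\mathcal P$. Partition $B-y$ using Lemma \ref{lem:basic}(2) for the original state, and insert $y$ through the rest of the route. This contradicts \eqref{eq:counter}. So all accessible parts of the new state belong to $\mathcal P$, and by minimality there are at least $t$ of them.
\end{proof}

Consequently, Lemma \ref{lem:basic} and Lemma \ref{lem:replace} apply to every equitable acyclic $t$-partition of $G[A]$.

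\begin{defn}
A part $W$ of a partition $\mathcal P$ of $A$ is \emph{settled} if $d_X(v)\ge\min\{2,d_W(v)\}$ for all $v\in W$ and all $X\in\mathcal P\setminus\{W\}$. An equitable acyclic $t$-partition $\mathcal P$ of $G[A]$ is \emph{optimal} if $\sum_{X\in\mathcal P}e(X)$ is least among all such partitions.
\end{defn}

\begin{lemma}\label{lem:settled}
Every optimal partition has a settled part.
\end{lemma}

\begin{proof}
Otherwise each part $W$ contains a vertex $v$ with $d_X(v)<\min\{2,d_W(v)\}$ for some other part $X$. Following these choices, we find distinct parts $X_1,\dots,X_m$ with $m\ge2$ and vertices $v_i\in X_i$ such that $d_{X_{i+1}}(v_i)<\min\{2,d_{X_i}(v_i)\}$, with indices modulo $m$. Move each $v_i$ to $X_{i+1}$. The parts keep their sizes and stay acyclic, while the number of edges inside the parts decreases, a contradiction.
\end{proof}

Among all pairs consisting of an optimal partition $\mathcal P$ and a settled part $W\in\mathcal P$, we fix one with $e(W)$ as small as possible. We write $\mathcal P':=\mathcal P\setminus\{W\}$. This choice restricts the exchanges between $W$ and the other parts.

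\begin{fac}\label{fac:exchange}
Let $X\in\mathcal P'$, $Q\subseteq W$ and $Q'\subseteq X$, and put $X':=(X\setminus Q')\cup Q$. Assume that
\begin{itemize}
\item $Q'$ is independent and has no neighbour in $W\setminus Q$;
\item $e(W\setminus Q)<e(W)$;
\item $X'$ is acyclic and $|X'|\in\{|X|,|W|\}$.
\end{itemize}
Then $e(X')-e(X)>e(W)-e(W\setminus Q)$.
\end{fac}

\begin{proof}
Let $W':=(W\setminus Q)\cup Q'$. The vertices of $Q'$ are isolated in $G[W']$, so replacing $W,X$ by $W',X'$ gives an equitable acyclic partition with $e(W')=e(W\setminus Q)<e(W)$. For $v\in W\setminus Q$ we have $d_{W'}(v)\le d_W(v)$ and $d_{X'}(v)\ge d_X(v)$, so $W'$ is settled. By the choice of $W$, the new partition is not optimal, which is the desired inequality.
\end{proof}

\subsection{Weights and deficits}

Call $v\in W$ \emph{heavy} if $d_W(v)\ge1$, $v\notin M$ and $d_X(v)\ge2$ for all $X\in\mathcal P'$. If some $y\in B$ can replace $z\in W$, then $z$ lies on a cycle of $G[W+y]$ by Lemma \ref{lem:replace}, so $d_W(z)\ge1$. By the same lemma,
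\begin{equation}\label{eq:heavy}
\text{every vertex of $W$ that some $y\in B$ can replace is heavy.}
\end{equation}
We split $W$ into four sets $Z,L,I,H$. Each $v\in W$ receives a \emph{weight} $c(v)$ and, for every $X\in\mathcal P'$, a \emph{reserve} $r_X(v):=\frac12+c(v)(d_X(v)-3)$, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
set & vertices $v\in W$ & $c(v)$ & $r_X(v)$\\ \hline
$Z$ & $d_W(v)=0$ & $1/6$ & $d_X(v)/6$\\
$L$ & $d_W(v)=1$, not heavy & $1/4$ & $(d_X(v)-1)/4$\\
$I$ & $d_W(v)\ge2$, not heavy & $1/3$ & $(2d_X(v)-3)/6$\\
$H$ & heavy & $1/2$ & $(d_X(v)-2)/2$
\end{tabular}
\end{center}
Since $W$ is settled, all reserves are non-negative, and $r_X(v)\ge\frac16$ for $v\in I$. Also $d_A(v)\ge t$ for every $v\in W\setminus Z$. As $\Delta(G)\le2t+2b+1$, we obtain from \eqref{eq:small} that
\begin{equation}\label{eq:degrees}
d_B(v)\le6b\ \text{ for }v\in A,\qquad\text{and}\qquad d_B(v)\le4b\ \text{ for }v\in W\setminus Z.
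\end{equation}
For $y\in B$ define its \emph{deficit} by
\[
f(y):=\max\Big\{0,\ 1-\sum_{v\in N_W(y)}c(v)\Big\},
\]
and call $y$ \emph{deficient} if $f(y)>0$. Put
\[
D:=\sum_{y\in B}f(y),\qquad R_X:=\sum_{v\in W}r_X(v),\qquad E:=\sum_{v\in I}\frac{d_W(v)-2}3+\sum_{v\in H}\frac{d_W(v)-1}2.
\]

The first lemma below describes the deficient vertices. The second is the main step, and shows that the reserve of each part covers a fixed share of the total deficit. Both are proved in Section \ref{sec:related}.

\begin{lemma}\label{lem:deficient}
Let $y\in B$ be deficient. Then $y$ has exactly three neighbours in $W\setminus Z$. They belong to $L\cup I$ and lie in one component of $G[W]$. Moreover, $f(y)\le d_L(y)/12$, and $f(y)\le1/12$ if $y$ has a neighbour in $Z$. The total deficit satisfies
\[
D\le\frac{b|L|}3\qquad\text{and}\qquad D\le bE.
\]
\end{lemma}

\begin{lemma}\label{lem:share}
For every $X\in\mathcal P'$ we have $R_X\ge\frac D{2b}$.
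\end{lemma}

\subsection{Proof of Lemma \ref{lem:min}}

\begin{proof}[Proof of Lemma \ref{lem:min}]
For $v\in W$ we have
\[
d_B(v)+d_W(v)+\sum_{X\in\mathcal P'}d_X(v)\le2t+2b+1,
\]
and for $v\in H$ the right-hand side can be lowered by two. Using $|\mathcal P'|=t-1$, together with \eqref{eq:small} in the first and third cases, we obtain
\[
c(v)d_B(v)+\sum_{X\in\mathcal P'}r_X(v)\le
\begin{cases}
\frac{2t+2b+1}6\le b & \text{if }v\in Z,\\[4pt]
\frac{t+2b+1}4=b-\frac{2b-1-t}4 & \text{if }v\in L,\\[4pt]
\frac{t+4b+5-2d_W(v)}6\le b-\frac{d_W(v)-2}3 & \text{if }v\in I,\\[4pt]
\frac{2b+1-d_W(v)}2=b-\frac{d_W(v)-1}2 & \text{if }v\in H.
\end{cases}
\]
By the definition of $D$, we have $|B|-D\le\sum_{v\in W}c(v)d_B(v)$. Summing the bounds above and applying Lemma \ref{lem:deficient} and Lemma \ref{lem:share}, we get
\begin{align*}
|B|-D&\le b|W|-(2b-1-t)\frac{|L|}4-E-\sum_{X\in\mathcal P'}R_X\\
&\le b|W|-\big((2b-1-t)+2+(t-1)\big)\frac D{2b}=b|W|-D.
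\end{align*}
This contradicts Lemma \ref{lem:basic}(3). Hence \eqref{eq:small} is false.
\end{proof}

\subsection{Proof of related lemmas}\label{sec:related}

\subsubsection{Proof of Lemma \ref{lem:deficient}}

\begin{proof}[Proof of Lemma \ref{lem:deficient}]
Vertices of $W\setminus Z$ have weight at least $\frac14$, so $y$ has at most three neighbours among them. By Lemma \ref{lem:replace}, at least two of these lie in one component $T$ of $G[W]$. If there are exactly two in $T$, then $y$ can replace either of them. Both are then heavy by \eqref{eq:heavy}, and $y$ is not deficient. So $y$ has three neighbours in $T$. None of them is heavy, because $\frac12+\frac14+\frac14=1$. Their total weight is $1-d_L(y)/12\ge\frac34$, and a neighbour in $Z$ adds $\frac16$. This gives both bounds on $f(y)$.

Let $L'$ be the set of vertices of $L$ that have a deficient neighbour. By \eqref{eq:degrees},
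\[
D\le\frac1{12}\sum_{v\in L'}d_B(v)\le\frac{b|L'|}3.
\]
It remains to show that $E\ge|L'|/3$.

Let $y$ and $T$ be as above. The three paths in $T$ joining the neighbours of $y$ have a common vertex $z$, and no component of $T-z$ contains two of these neighbours. Thus $y$ can replace $z$, and $z$ is heavy. In particular $z$ is not a neighbour of $y$, so $d_W(z)\ge3$.

Suppose that $T$ has $\ell$ leaves. The sum of $d_W(v)-2$ over its other vertices is $\ell-2$. Each of these vertices contributes at least $(d_W(v)-2)/3$ to $E$, and $z$ contributes a further $(d_W(z)+1)/6\ge\frac23$. All terms of $E$ are non-negative, so $T$ contributes at least $\ell/3$. Since every vertex of $L'$ is a leaf of such a component, $E\ge|L'|/3$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:share}}

The idea is as follows. The reserve $R_X$ can be too small only if some leaves of $G[W]$ have a single neighbour in $X$. If this is not offset by other edges between $W$ and $X$, then some vertices of $X$ have a single neighbour in $W$. These vertices can be exchanged with vertices of $W$.

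\begin{proof}[Proof of Lemma \ref{lem:share}]
Fix $X\in\mathcal P'$ and let $J:=\{v\in L:d_X(v)=1\}$. Every $v\in L\setminus J$ has $r_X(v)\ge\frac14$. If $J=\emptyset$, then $R_X\ge|L|/4\ge D/(2b)$ by Lemma \ref{lem:deficient}. So we assume that $J\ne\emptyset$.

Call $x\in X$ a \emph{private neighbour} of $w\in W$ if $N_W(x)=\{w\}$, and let $p(w)$ be the number of private neighbours of $w$. We need two claims, whose proofs are given at the end of this subsection.

\begin{claim}\label{cl:private}
We have $|X|\ge|W|$, and every vertex of $X$ has a neighbour in $W$. If $w\in W\setminus Z$ and $p(w)\ge1$, then $d_X(w)\ge3$.
\end{claim}

\begin{claim}\label{cl:adjacent}
Let $x$ be a private neighbour of $w\in W$, and let $y$ be a deficient vertex with a neighbour in $J$. Then $y$ is adjacent to $x$. If $w\in Z$, then $y$ is also adjacent to $w$.
\end{claim}

Let $q$ be the number of vertices $x\in X$ with $d_W(x)\ge3$. By Claim \ref{cl:private}, there are at least $2|W|-\sum_{v\in W}p(v)+q$ edges between $W$ and $X$. That is,
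\begin{equation}\label{eq:base}
\sum_{v\in W}\big(d_X(v)+p(v)-2\big)\ge q.
\end{equation}
Put $\rho(v):=6r_X(v)-1$ for $v\in L$ and $\rho(v):=6r_X(v)$ for $v\in W\setminus L$. On $Z$, $L$, $I$ and $H$ respectively, $\rho(v)$ equals
\[
d_X(v),\qquad\frac{3d_X(v)-5}2,\qquad2d_X(v)-3,\qquad3d_X(v)-6.
\]
Note that $\rho=-1$ on $J$, that $\rho\ge0$ on $W\setminus J$, and that $\rho(v)\ge d_X(v)-2$ for all $v\in W$. Since $\sum_{v\in W}\rho(v)=6R_X-|L|$ and $D/(2b)\le|L|/6$, the lemma follows whenever
\begin{equation}\label{eq:goal}
\sum_{v\in W}\rho(v)\ge0.
\end{equation}

Call $w\in W$ \emph{overloaded} if $d_X(w)+p(w)-2>\rho(w)$. If no vertex is overloaded, then \eqref{eq:goal} follows from \eqref{eq:base}. So we assume that some vertex is overloaded, and note that every overloaded vertex has a private neighbour.

Write $D=D_1+D_2$, where $D_1$ is the total deficit of the vertices with a neighbour in $J$. By Claim \ref{cl:adjacent} and \eqref{eq:degrees}, at most $6b$ deficient vertices contribute to $D_1$. We distinguish three cases.

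\medskip
\noindent\textbf{Case 1: some $w\in Z$ is overloaded.}
Then $d_X(w)\ge p(w)\ge3$, so $r_X(w)\ge\frac12$. By Claim \ref{cl:adjacent}, every vertex contributing to $D_1$ is adjacent to $w$, and so has deficit at most $\frac1{12}$. Thus $D_1\le b/2$. By Lemma \ref{lem:deficient} and \eqref{eq:degrees}, we also have $D_2\le b|L\setminus J|/3$. Therefore
\[
\frac D{2b}\le\frac14+\frac{|L\setminus J|}6\le R_X.
\]

\medskip
\noindent\textbf{Case 2: some $w\in W\setminus Z$ with $d_X(w)\ge4$ is overloaded.}
Then $r_X(w)\ge\frac34$. Every deficit is at most $\frac14$, so $D_1\le3b/2$. Put $L^*:=(L\setminus J)-w$ and $I^*:=I-w$. A deficient vertex $y$ with no neighbour in $J$ has at least two neighbours in $L^*\cup I^*$. Hence
\[
f(y)\le\frac{d_{L^*}(y)+1}{12}\le\frac{d_{L^*}(y)}8+\frac{d_{I^*}(y)}{24}.
\]
Summing over these vertices and using \eqref{eq:degrees}, we obtain
\[
\frac D{2b}\le\frac34+\frac{|L^*|}4+\frac{|I^*|}{12}\le R_X.
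\]

\medskip
\noindent\textbf{Case 3: neither of the previous cases applies.}
Let $w$ be any overloaded vertex. Then $w\notin Z$, and $d_X(w)=3$ by Claim \ref{cl:private}. So either $w\in L$, $\rho(w)=2$ and $p(w)\ge2$, or $w\in I\cup H$ and $\rho(w)=p(w)=3$. Write $N_X(w)=\{x_1,x_2,x_3\}$, where $x_1$ and $x_2$ are private neighbours of $w$.

We first show that $x_1$ and $x_2$ are non-adjacent. Otherwise, as $G[X]$ is a forest, we may label them so that $x_2$ and $x_3$ lie in different components of $G[X-x_1]$. Then $X-x_1+w$ is acyclic and spans at most $e(X)+1$ edges. This contradicts Fact \ref{fac:exchange} with $Q=\{w\}$ and $Q'=\{x_1\}$.

Next, every $u\in J$ is adjacent to $w$. Otherwise take $Q=\{w,u\}$ and $Q'=\{x_1,x_2\}$. The vertices $w$ and $u$ are distinct and non-adjacent, and each has at most one neighbour in $X\setminus Q'$. Hence $(X\setminus Q')\cup Q$ is acyclic and spans at most $e(X)+2$ edges. As $e(W)-e(W\setminus Q)\ge2$, this again contradicts Fact \ref{fac:exchange}.

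Since $J$ is non-empty and each of its vertices has only one neighbour in $W$, it follows that $w$ is the only overloaded vertex. If $|J|\le\rho(w)$, then \eqref{eq:goal} holds. Otherwise $d_W(w)\ge|J|\ge3$, so $w\notin L$. Then $\rho(w)=p(w)=3$, and in fact $d_W(w)\ge|J|\ge4$. Now $d_X(w)+p(w)-2=\rho(w)+1$, so \eqref{eq:base} yields $\sum_{v\in W}\rho(v)\ge q-1$. It therefore suffices to show that $q\ge1$.

Suppose that $q=0$. Take $u\in J$ and let $x$ be its neighbour in $X$. All of $x_1,x_2,x_3$ are private neighbours of $w$, so $x$ is none of them. If $d_X(x)\ge1$, exchange $u$ and $x$. As $d_{W-u}(x)\le1$ and $d_{X-x}(u)=0$, both parts stay acyclic and the number of edges inside them decreases. This contradicts the optimality of $\mathcal P$.

If $d_X(x)=0$, take $Q=\{w,u\}$ and $Q'=\{x_1,x_2\}$. The graph induced by $(X\setminus Q')\cup Q$ is obtained from the forest $G[X-x_1-x_2-x]$ by attaching the path $x_3wux$ at $x_3$. It is therefore a forest with at most $e(X)+3$ edges, whereas $e(W)-e(W\setminus Q)=d_W(w)\ge4$. This contradicts Fact \ref{fac:exchange} and completes the proof.
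\end{proof}

It remains to prove the two claims.

\begin{proof}[Proof of Claim \ref{cl:private}]
Let $u\in J$. We apply Fact \ref{fac:exchange} with the following choices.
\begin{itemize}
\item If $|X|<|W|$, then $|W|=|X|+1$, and we take $Q=\{u\}$ and $Q'=\emptyset$.
\item If some $x\in X$ has no neighbour in $W$, we take $Q=\{u\}$ and $Q'=\{x\}$.
\item If some $w\in W\setminus Z$ with $d_X(w)\le2$ has a private neighbour $x$, we take $Q=\{w\}$ and $Q'=\{x\}$.
\end{itemize}
In each case the vertex of $Q$ has at most one neighbour in $X\setminus Q'$ and at least one neighbour in $W$. So the assumptions of Fact \ref{fac:exchange} hold, but its conclusion fails.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:adjacent}]
Let $u,u',u''$ be the neighbours of $y$ in $W\setminus Z$, with $u\in J$. By Claim \ref{cl:private} we have $w\ne u$. Replace $W$ and $X$ by
\[
W':=W-u+x\qquad\text{and}\qquad X':=X-x+u.
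\]
This is an equitable acyclic $t$-partition of $G[A]$, so all its parts are accessible by Lemma \ref{lem:free}.

Suppose that $y$ is not adjacent to $x$, or that $w\in Z$ and $y$ is not adjacent to $w$. The neighbours of $y$ in $W'-u'$ are $u''$, some vertices of $Z$, and possibly $x$. Under either assumption they lie in distinct components of $G[W'-u']$. Thus $y$ can replace $u'$ in $W'$. By Lemma \ref{lem:replace}, the vertex $u'$ is not in $M$ and has at least two neighbours in $X'$ and in every member of $\mathcal P'\setminus\{X\}$.

By Lemma \ref{lem:deficient}, the vertex $u'$ is not heavy in the original partition. The only remaining possibility is that $d_X(u')=1$ and $u'$ is adjacent to $u$. As $W$ is settled, this forces $d_W(u')=1$. Then $\{u,u'\}$ spans a component of $G[W]$, which is impossible because that component also contains $u''$.
\end{proof}

\begin{thebibliography}{99}

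\bibitem{CKW} G.~Chartrand, H.~V.~Kronk and C.~E.~Wall. The point-arboricity of a graph. \emph{Israel J. Math.}, 6:169--175, 1968.

\bibitem{CGSWW} G.~Chen, Y.~Gao, S.~Shan, G.~Wang and J.~Wu. Equitable vertex arboricity of 5-degenerate graphs. \emph{J. Comb. Optim.}, 34:426--432, 2017.

\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang. $H$-factors in graphs with small independence number. arXiv:2207.03058, 2022.

\bibitem{CDKM} A.~Czygrinow, L.~DeBiasio, H.~A.~Kierstead and T.~Molla. An extension of the Hajnal--Szemer\'edi theorem to directed graphs. \emph{Combin. Probab. Comput.}, 24:754--773, 2015.

\bibitem{ELM} L.~Esperet, L.~Lemoine and F.~Maffray. Equitable partition of graphs into induced forests. \emph{Discrete Math.}, 338:1481--1483, 2015.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.

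\bibitem{KK} H.~A.~Kierstead and A.~V.~Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.}, 17:265--270, 2008.

\bibitem{KKMS} H.~A.~Kierstead, A.~V.~Kostochka, M.~Mydlarz and E.~Szemer\'edi. A fast algorithm for equitable coloring. \emph{Combinatorica}, 30:217--224, 2010.

\bibitem{KS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B}, 148:60--83, 2021.

\bibitem{WZL} J.-L.~Wu, X.~Zhang and H.~Li. Equitable vertex arboricity of graphs. \emph{Discrete Math.}, 313:2696--2701, 2013.

\bibitem{Z} X.~Zhang. Equitable vertex arboricity of subcubic graphs. \emph{Discrete Math.}, 339:1724--1726, 2016.

\bibitem{ZN} X.~Zhang and B.~Niu. Equitable partition of graphs into induced linear forests. \emph{J. Comb. Optim.}, 39:581--588, 2020.

\bibitem{ZNLL} X.~Zhang, B.~Niu, Y.~Li and B.~Li. Equitable vertex arboricity conjecture holds for graphs with low degeneracy. \emph{Acta Math. Sin. (Engl. Ser.)}, 37:1293--1302, 2021.

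\bibitem{ZW} X.~Zhang and J.-L.~Wu. A conjecture on equitable vertex arboricity of graphs. \emph{Filomat}, 28:217--219, 2014.

\end{thebibliography}

\end{document}
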